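\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Bounding the curvature radius]{Bounding the curvature radius along a K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a K\"ahler-Ricci flow on a compact K\"ahler manifold $M$, $\dim_{\C}M=n$, becomes singular in finite time. If the $L^{n}$-norm of the curvature is bounded along one sequence of times tending to the singular time, then $M$ is Fano, the K\"ahler class is a multiple of $c_{1}(M)$, and the normalized flow has bounded curvature. In every other class the curvature integral grows at least logarithmically, and this rate is attained. These results come from a local estimate which holds in all K\"ahler classes: for every $p>2$, the $L^{p}$-norm of the curvature controls the $L^{p}$-norm of the inverse square of the curvature radius.
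\end{abstract}
\maketitle

\section{Introduction}

On a compact connected K\"ahler manifold $M$, $\dim_{\C}M=n\geq2$, consider the K\"ahler-Ricci flow
\begin{equation}\label{flow}
\partial_{t}g(t)=-2Ric(g(t)),\qquad t\in[0,T),
\end{equation}
with maximal time $T<\infty$. Its K\"ahler forms satisfy $[\omega(t)]=[\omega(0)]-4\pi tc_{1}(M)$. The flow is of Type I if $(T-t)|Rm|$ is bounded. We study the scale invariant integral
\[
E(t)=\int_{M}|Rm(g(t))|^{n}dv_{t}.
\]
If $[\omega(0)]=4\pi Tc_{1}(M)$, then $M$ is Fano. After scaling to $T=\frac12$, the metrics $\tilde g(\tau)=e^{\tau}g(\frac{1-e^{-\tau}}{2})$ solve the normalized flow of \cite{Cao},
\begin{equation}\label{nflow}
\partial_{\tau}\tilde g=-Ric(\tilde g)+\tilde g,\qquad\tau\in[0,\infty),
\end{equation}
and Type I means that $\tilde g$ has bounded curvature. By Perelman's estimates (cf. \cite{ST}), $\tilde g$ is noncollapsed and has bounded scalar curvature and diameter. In this setting, and for $n\geq3$, Ruan, Zhang and Zhang \cite{RZZ} proved that $\sup_{t}E(t)<\infty$ implies Type I. Sesum \cite{Se} had obtained this under an additional Ricci curvature bound.

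It is now known that (\ref{nflow}) converges to a K\"ahler-Ricci soliton $X_{\infty}$ whose singular set has real codimension at least four \cite{TZ,CW,Ba1}, and that the limit is unique \cite{CSW}. The singular set can be nonempty \cite{LTZ,MT}, so Type I does not always hold. For general K\"ahler classes, Jian and Song \cite{JS} have recently proved a Type I bound for the scalar curvature. In this note we show that the assumptions of \cite{RZZ} on $M$ and on the K\"ahler class follow from the bound on $E$, and that this bound is needed only along a sequence.

\begin{theorem}\label{A}
Let $g(t)$ be a solution of (\ref{flow}) on a compact K\"ahler manifold $M$, $\dim_{\C}M=n\geq2$, with maximal time $T<\infty$. Then
\[
\liminf_{t\to T}E(t)<\infty
\]
if and only if $[\omega(0)]=4\pi Tc_{1}(M)$ and the flow is of Type I. In this case the normalized flow converges smoothly, in the Cheeger-Gromov sense, to a K\"ahler-Ricci soliton. If $[\omega(0)]\neq4\pi Tc_{1}(M)$, then there are constants $c,C>0$ such that
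\begin{equation}\label{log}
E(t)\geq c\log\frac{1}{T-t}-C.
\end{equation}
\end{theorem}

The theorem is a consequence of a pointwise estimate, which involves one ball at one time and has no smallness assumption.

\begin{theorem}\label{B}
For every flow as in Theorem \ref{A} there is a constant $C$ such that
\[
s^{2}|Rm|(x,t)\leq C\exp\Big(C\int_{B_{g(t)}(x,s)}|Rm|^{n}dv_{t}\Big)
\]
whenever $0<s\leq\min\{\sqrt t,\diam_{g(t)}M\}$. The flow is of Type I if and only if the integrals of $|Rm|^{n}$ over the balls $B_{g(t)}(x,\sqrt{T-t})$ are uniformly bounded.
\end{theorem}

The logarithm and the exponential are both optimal in every dimension, up to the values of the constants (Proposition \ref{sharp}). For $n=2$ every finite time singularity is of Type I, by \cite{CHM,CCHZ,XZ} and earlier work on Fano surfaces, and our proofs in that dimension use this fact.

For $n\geq3$, Theorem \ref{B} comes from the case $p=n$ of our main estimate. The curvature radius is
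\[
r(x,t)=\sup\{s>0:|Rm(g(t))|\leq s^{-2}\text{ on }B_{g(t)}(x,s)\}.
\]
It is $1$-Lipschitz in $x$, and $|Rm|\leq r^{-2}$. We reverse this inequality in $L^{p}$. Fix $A>0$ such that Perelman's entropy and the areas of the rational curves $\Sigma\subset M$ satisfy
\begin{equation}\label{data}
\inf_{0<\tau\leq2T}\mu(g(0),\tau)\geq-A,\qquad\int_{\Sigma}\omega(0)\geq T/A.
\end{equation}
Such an $A$ exists for every initial metric.

\begin{theorem}\label{C}
Let $g(t)$, $t\in[0,T)$, be a solution of (\ref{flow}) on a compact K\"ahler manifold, where $T<\infty$ need not be maximal. For every $p>2$ there is $C=C(n,p,A)$ such that, for $x\in M$ and $0<s\leq\sqrt t$,
\begin{equation}\label{main}
\int_{B_{g(t)}(x,s/2)}r^{-2p}dv_{t}\leq C\int_{B_{g(t)}(x,s)}\big(s^{-2p}+|Rm|^{p}\big)dv_{t}.
\end{equation}
\end{theorem}

This statement is false for $p=2$ (see $\S$5). The closest earlier estimates concern noncollapsed K\"ahler-Einstein manifolds. There an $L^{p}$ curvature bound gives limits whose singular sets have finite $(2n-2p)$-dimensional measure \cite{CCT,Ch}, and it gives the weak type bound $\Vol\{r\leq s\}\leq Cs^{2p}$ \cite{CN}. For $p=n$ such bounds allow isolated singularities, whereas (\ref{main}) excludes them. On Fano manifolds we obtain two extensions of the theorem of \cite{RZZ} to the range $2<p\leq n$.

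\begin{corollary}\label{D}
Let $\tilde g(\tau)$ solve (\ref{nflow}) in the class $2\pi c_{1}(M)$, and let $2<p\leq n$.
\begin{itemize}
\item[(1)] If $\liminf_{\tau\to\infty}\int_{M}|Rm|^{p}dv<\infty$, then the singular set $S$ of $X_{\infty}$ has Hausdorff measure $\mathcal{H}^{2n-2p}(S)=0$.
\item[(2)] If $s^{2p-2n}\int_{B(x,s)}|Rm|^{p}dv$ is bounded over all balls and times, then $|Rm|$ is uniformly bounded in $L^{q}$ for some $q>p$.
\end{itemize}
\end{corollary}

The idea of excluding a bubble by producing a small compact subvariety is taken from \cite{RZZ}, where the subvariety is supplied by Tian's theorem \cite{Ti} on asymptotically locally Euclidean manifolds. Here the singularities of the limit need not be isolated, and we have no control of the geometry near them. We use Bamler's structure theory \cite{Ba4} to obtain a flat orbifold, and Ivashkovich's extension theorem \cite{Iv} to find rational curves from its regular part alone. No upper bound for the scalar curvature is used in the proof of Theorem \ref{C}.

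The paper is organized in the following way. In $\S$2, we deduce Theorems \ref{A} and \ref{B} for $n\geq3$, and Corollary \ref{D}, from Theorem \ref{C}. In $\S$3, we construct the rational curves. Theorem \ref{C} is proved in $\S$4. In $\S$5, we treat K\"ahler surfaces and discuss sharpness.

\section{Proof of Theorems \ref{A} and \ref{B}}

Let $g(t)$ solve (\ref{flow}) and satisfy (\ref{data}). The following facts hold with constants depending only on $n$ and $A$.
\begin{itemize}
\item[(P1)] The scalar curvature satisfies $R(g(t))\geq-n/t$, and all pointed Nash entropies are at least $-A$ (cf. \cite{Ba2}).
\item[(P2)] If $s\leq\min\{\sqrt t,r(x,t)\}$, then $\Vol B_{g(t)}(x,s)\geq\kappa s^{2n}$ \cite{Pe}. Hence the injectivity radius at $x$ is at least $cs$.
\item[(P3)] If $s\leq\sqrt t$, then $\Vol B_{g(t)}(x,s)\leq Cs^{2n}$ \cite[Theorem 8.1]{Ba2}.
\item[(P4)] If $s\leq\min\{\sqrt t,r(x,t)\}$, then $|Rm|\leq(\varepsilon s)^{-2}$ on $B_{g(t)}(x,\varepsilon s)$ at all times $t'<T$ with $|t'-t|\leq(\varepsilon s)^{2}$. This is pseudolocality, forward \cite{Pe,Lu} and backward \cite[Theorem 2.47]{Ba4}.
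\item[(P5)] Every rational curve has $g(t)$-area at least $(T-t)/A$. Indeed, its area is a positive affine function on $[0,T)$.
\end{itemize}
In the rest of this section we assume Theorem \ref{C}, and $n\geq3$.

\begin{proof}[Proof of Theorem \ref{B}]
We work at a fixed time $t$. Put $d_{j}=4^{-j}s$, and consider those $j\geq1$ for which $d_{j}\geq r(x)$. There are at least $\log_{4}(s/r(x))-1$ of them. Since $s\leq\diam M$, there are points $y_{j}$ with $d(x,y_{j})=d_{j}$, and they satisfy $r(y_{j})\leq2d_{j}$. The balls
\[
B_{j}=B(y_{j},r(y_{j})/4)\subset\{d_{j}/2<d(x,\cdot)<3d_{j}/2\}
\]
are disjoint and lie in $B(x,s/2)$. On $B_{j}$ we have $r\leq\frac54r(y_{j})$, so $\int_{B_{j}}r^{-2n}dv\geq c$ by (P2). Now (\ref{main}) with $p=n$ and (P3) give
\[
\log\frac{s}{r(x)}\leq C+C\int_{B(x,s)}|Rm|^{n}dv.
\]
As $|Rm|\leq r^{-2}$, this is the required estimate.

The class $\alpha=[\omega(0)]-4\pi Tc_{1}(M)$ is nef, and
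\begin{equation}\label{class}
[\omega(t)]=\frac{T-t}{T}[\omega(0)]+\frac tT\alpha.
\end{equation}
Mixed intersection numbers of nef classes are nonnegative, so $\Vol_{g(t)}M\geq c(T-t)^{n}$. Put $D(t)=\min\{\sqrt t,\diam_{g(t)}M\}$. The total volume is bounded above, so (P3) gives, for $t\geq T/2$,
\begin{equation}\label{diam}
D(t)^{2n}\geq c\Vol_{g(t)}M\geq c'(T-t)^{n}.
\end{equation}
Taking $s=\min\{D(t),\sqrt{T-t}\}$ in the estimate, we see that a bound for the local integrals implies Type I. The converse follows from (P3).
\end{proof}

We need the following form of the convergence theorem for (\ref{nflow}), due to Chen-Wang \cite{CW} and Bamler \cite{Ba1}, with uniqueness due to Chen-Sun-Wang \cite{CSW}. As $\tau\to\infty$, $(M,\tilde g(\tau))$ has a unique Gromov-Hausdorff limit $X_{\infty}$, which is a smooth K\"ahler-Ricci soliton away from its closed singular set $S$. Every sequence of times has a subsequence along which the convergence is smooth on $X_{\infty}\setminus S$. The curvature radius tends to zero at points converging to $S$. Finally, $\Vol(B(q,s)\setminus S)\geq\kappa s^{2n}$ for $q\in X_{\infty}$ and $s\leq1$.

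\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{B},
\begin{equation}\label{global}
D(t)^{2}\max_{M}|Rm(g(t))|\leq Ce^{CE(t)}.
\end{equation}
Suppose that $\alpha\neq0$. Being nef, $\alpha$ contains a closed positive current, which is nonzero. Thus $\alpha\cdot[\omega(0)]^{n-1}>0$. For $t\geq T/2$, (\ref{class}) gives $\Vol_{g(t)}M\geq c(T-t)^{n-1}$, and (\ref{diam}) gives $D(t)^{2}\geq c(T-t)^{1-1/n}$. Since $T$ is maximal, $\max_{M}|Rm|\geq c/(T-t)$. Therefore $(T-t)^{-1/n}\leq Ce^{CE(t)}$, which proves (\ref{log}).

Now suppose that $E(t_{k})$ is bounded for a sequence $t_{k}\to T$. Then $\alpha=0$ by (\ref{log}). By (\ref{diam}) and (\ref{global}), the normalized flow has bounded curvature at the corresponding times. Hence $S=\emptyset$. Every sequence of times then has a smoothly convergent subsequence, so the curvature of $\tilde g(\tau)$ is bounded for all $\tau$.

Conversely, if $\alpha=0$, then $\Vol_{g(t)}M$ is a constant multiple of $(T-t)^{n}$. So $E$ is bounded when the flow is of Type I.
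\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
It is enough to consider large $\tau$. The estimate (\ref{main}) is scale invariant, so it holds for $\tilde g(\tau)$ at all radii up to any fixed size. By the diameter bound,
\[
\int_{M}r^{-2p}dv\leq C+C\int_{M}|Rm|^{p}dv.
\]

(1) Let $\rho=d(\cdot,S)$. Along the given sequence we have $\limsup r\leq\rho$, so $\int_{X_{\infty}\setminus S}\rho^{-2p}dv<\infty$ by Fatou's lemma. If a maximal $2s$-separated subset of $S$ has $N(s)$ points, then
\[
\kappa N(s)s^{2n-2p}\leq\int_{\{0<\rho<s\}}\rho^{-2p}dv\longrightarrow0\qquad(s\to0).
\]
Hence $\mathcal{H}^{2n-2p}(S)=0$.

(2) By (\ref{main}) and (P3), $\int_{B(x,2s)}r^{-2p}dv\leq Cs^{2n-2p}$ for $s\leq1$. Bamler's estimate for flows with bounded scalar curvature \cite{Ba1} gives $\int_{B(x,s)}r^{-1}dv\leq Cs^{2n-1}$. By noncollapsing, there is therefore a fixed $\theta\in(0,1)$ with
\[
\Vol\big(B(x,s)\cap\{r>\theta s\}\big)\geq cs^{2n}.
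\]
Put $a(s)=\int_{\{r\leq s\}}r^{-2p}dv$. Take a maximal $2s$-separated subset of $\{r\leq s\}$, with $N$ points. The balls of radius $s$ about these points are disjoint and lie in $\{r\leq2s\}$. Thus
\[
a(\theta s)\leq a(s)\leq CNs^{2n-2p}\leq C'\big(a(2s)-a(\theta s)\big).
\]
So $a(\theta s)\leq\frac{C'}{1+C'}a(2s)$, and iteration gives $a(s)\leq Cs^{\epsilon}$ for some $\epsilon>0$. It follows that $\int_{M}r^{-2q}dv$ is bounded when $p<q<p+\epsilon/2$.
\end{proof}

\section{Quotient singularities and rational curves}

Let $3\leq k\leq n$, and write $z=(w,\zeta)\in\C^{k}\times\C^{n-k}$. Let $G\subset U(k)$ be a nontrivial finite group acting freely on $\C^{k}\setminus\{0\}$, and let $U=\{|z|<b,\ w\neq0\}$ for some $b>0$.

\begin{theorem}\label{curves}
Let $(M_{i},J_{i},g_{i})$ be compact K\"ahler manifolds of dimension $n$. Let $\psi_{i}:U_{i}\to M_{i}$ be $G$-invariant local diffeomorphisms, defined on $G$-invariant open sets exhausting $U$. Suppose that $\psi_{i}^{*}(J_{i},g_{i})$ converges in $C^{\infty}_{loc}(U)$ to the standard structure. Then, for large $i$, $M_{i}$ contains a rational curve whose area tends to $0$ as $i\to\infty$.
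\end{theorem}

This is a form of Schlessinger's rigidity of quotient singularities \cite{Sc}; compare \cite{Ti,HRS}. The first step is to find holomorphic coordinates. For $k=n$ one could use Hamilton's stability theorem \cite{Ha}. For general $k$ we combine Newton's method with the classical Laurent series proof that $H^{1}(\{w\neq0\},\mathcal{O})=0$. For $I\subset\{1,\dots,k\}$ and $0\leq a\leq3$ put
\[
P_{I}(a)=\{z\in\C^{n}:|z_{l}|<10e^{a}\text{ for all }l,\ |z_{j}|>e^{-a}/k\text{ for }j\in I\}.
\]

\begin{lemma}\label{newton}
There are $\epsilon_{*},C>0$ with the following property. Let $T_{jl}=\id+f_{jl}:P_{jl}(2)\to\C^{n}$, $1\leq j,l\leq k$, be holomorphic, with $f_{jj}=0$ and $|f_{jl}|\leq\epsilon\leq\epsilon_{*}$. Suppose that $T_{jl}\circ T_{lq}=T_{jq}$ wherever both sides are defined. Then there are holomorphic maps $H_{j}:P_{j}(1)\to\C^{n}$ with $|H_{j}-\id|\leq C\epsilon$ and $H_{j}\circ T_{jl}=H_{l}$ on $P_{jl}(1/2)$.
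\end{lemma}

\begin{proof}
We describe one step of the iteration. Suppose that the data are given on $P_{jl}(a)$, that $\frac32\leq a-4h<a\leq2$, and that $h^{-n-1}\epsilon$ is small. By the cocycle identity and Cauchy's estimate,
\[
e_{jlq}:=f_{jl}+f_{lq}-f_{jq}=f_{jl}-f_{jl}\circ T_{lq}
\]
is bounded by $Ch^{-1}\epsilon^{2}$ on $P_{jlq}(a-h)$.

For $\beta\in\mathbb{Z}^{n}$ let $N(\beta)=\{j:\beta_{j}<0\}$ and $|\beta|=\sum|\beta_{l}|$. A holomorphic function on $P_{I}(a)$ is a Laurent series $\sum f^{\beta}z^{\beta}$ over those $\beta$ with $N(\beta)\subset I$. For such $\beta$ we have $\sup_{P_{I}(a)}|z^{\beta}|=c_{\beta}e^{a|\beta|}$, where $c_{\beta}$ is independent of $I$ and $a$, and
\begin{equation}\label{cauchy}
|f^{\beta}|\,c_{\beta}e^{a|\beta|}\leq\sup_{P_{I}(a)}|f|.
\end{equation}
Every $\beta$ occurring in some $f_{jl}$ has at most two negative entries. Since $k\geq3$, we can choose $q(\beta)\in\{1,\dots,k\}\setminus N(\beta)$. Define
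\[
u_{j}=\sum_{\beta}f_{j\,q(\beta)}^{\beta}z^{\beta}.
\]
Only exponents with $N(\beta)\subset\{j\}$ occur in $u_{j}$, and
\[
(f_{jl}-u_{j}+u_{l})^{\beta}=e_{jl\,q(\beta)}^{\beta}.
\]
From (\ref{cauchy}) and $\sum_{\beta}e^{-h|\beta|}\leq Ch^{-n}$ we obtain $|u_{j}|\leq Ch^{-n}\epsilon$ on $P_{j}(a-h)$, and $|f_{jl}-u_{j}+u_{l}|\leq Ch^{-n-1}\epsilon^{2}$ on $P_{jl}(a-2h)$.

The map $K_{j}=\id-u_{j}$ moves points by much less than $h$. So it is injective on $P_{j}(a-2h)$, and the image of this set contains $P_{j}(a-3h)$. The maps $T'_{jl}=K_{j}\circ T_{jl}\circ K_{l}^{-1}$ are defined on $P_{jl}(a-4h)$ and satisfy the cocycle identity. At $z=K_{l}(y)$,
\[
T'_{jl}(z)-z=(f_{jl}-u_{j}+u_{l})(y)+u_{j}(y)-u_{j}(T_{jl}(y)),
\]
which is bounded by $Ch^{-n-1}\epsilon^{2}$.

Now iterate from $a=2$ with $h_{\nu}=2^{-\nu-4}$, $\nu\geq0$. The errors satisfy $\epsilon_{\nu+1}\leq C2^{(n+1)\nu}\epsilon_{\nu}^{2}$. If $\epsilon_{*}$ is small, induction gives $\epsilon_{\nu}\leq2^{-(n+2)\nu}\epsilon$. Thus every step is allowed, and the sizes of the corrections $u_{j}$ have sum at most $C\epsilon$. The compositions of the successive maps $K_{j}$ converge on $P_{j}(1)$ to the required $H_{j}$.
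\end{proof}

We also need the following theorem of Ivashkovich.

\begin{theorem}[\cite{Iv}]\label{ivash}
A meromorphic map from a domain in $\C^{n}$ to a compact K\"ahler manifold extends meromorphically to the envelope of holomorphy of the domain.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{curves}]
We may multiply the metrics by an arbitrarily large constant and dilate $U$ accordingly. So it is enough to assume that $b$ is large, and to find, for all large $i$, a rational curve of area at most a constant $C(n)$. We denote the pulled back structures on $U_{i}$ also by $J_{i},g_{i}$.

\emph{Step 1: coordinates.} For $j\leq k$, the function $\varphi=|z|^{2}+|z_{j}|^{-2}$ is a strictly plurisubharmonic exhaustion of $\{z_{j}\neq0\}$. Fix a sublevel set $\Omega$ containing $\overline{P_{j}(3)}$. As $b$ is large, $\Omega\Subset U$. For large $i$, $\varphi$ is uniformly strictly $J_{i}$-plurisubharmonic on $\overline\Omega$, so $(\Omega,J_{i})$ is Stein. Also $Ric(g_{i})\to0$ there. H\"ormander's estimate with weight $\varphi$ solves $\bar\partial_{J_{i}}v_{l}=\bar\partial_{J_{i}}z_{l}$ with $\|v_{l}\|_{L^{2}(\Omega)}\to0$. By interior elliptic estimates, the $J_{i}$-holomorphic maps $F_{j}=(z_{l}-v_{l})_{l=1}^{n}$ converge smoothly to the identity near $\overline{P_{j}(3)}$.

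Apply Lemma \ref{newton} to $T_{jl}=F_{j}\circ F_{l}^{-1}$. The maps $H_{j}\circ F_{j}$ glue to a $J_{i}$-holomorphic map $F$ on
\[
\{1<|w|<10,\ |\zeta|<10\}\subset\bigcup_{j}P_{j}(0),
\]
and $F\to\id$ smoothly as $i\to\infty$. Since $J_{i}$ is $G$-invariant, we can replace $F$ by $|G|^{-1}\sum_{\gamma\in G}\gamma^{-1}\circ F\circ\gamma$, which is equivariant. For large $i$ we obtain a $G$-invariant local biholomorphism
\[
\Phi=\psi_{i}\circ F^{-1}:V=\{2<|w|<9,\ |\zeta|<1\}\longrightarrow M_{i}
\]
with $\Phi^{*}\omega_{i}\leq2\omega_{\C^{n}}$. By Theorem \ref{ivash}, $\Phi$ extends to a meromorphic map on $\hat V=\{|w|<9,\ |\zeta|<1\}$, which is still $G$-invariant. Its indeterminacy set $I$ has codimension at least two and lies in $\{|w|\leq2\}$.

\emph{Step 2: the origin belongs to $I$.} Otherwise $d\Phi(0)\circ\gamma=d\Phi(0)$ for all $\gamma\in G$, so the Jacobian of $\Phi$ vanishes at $0$. Its zero set is a hypersurface of $\hat V\setminus I$. By the Remmert-Stein theorem the closure is a hypersurface of $\hat V$, and it lies in $\{|w|\leq2\}$. Its intersection with $\{\zeta=0\}$ is then a compact analytic subset of a ball, of dimension at least $k-1>0$. This is impossible.

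\emph{Step 3: restriction to a plane.} Let $\sigma:Y\to\hat V$ be a proper modification with $Y$ smooth such that $\Psi=\Phi\circ\sigma$ is holomorphic. Since $\hat V$ is convex, $\sigma_{*}\Psi^{*}\omega_{i}=dd^{c}u$ for a plurisubharmonic function $u$. Then
\[
dd^{c}(u\circ\sigma)=\Psi^{*}\omega_{i}+[D]
\]
for an effective exceptional real divisor $D$. We claim that $u(0)=-\infty$. If not, $D$ misses the connected fibre $\sigma^{-1}(0)$. Then $u\circ\sigma$ is smooth near this fibre and constant on it, so $\Psi^{*}\omega_{i}$ restricts to zero on its smooth part. Hence $\Psi$ is constant on the fibre, and $\Phi$ is holomorphic at $0$. This contradicts Step 2.

Let $\Pi$ be the intersection of $\hat V$ with a complex $2$-plane through $0$ in $\{\zeta=0\}$. The set $\Pi\cap I$ is compact and analytic, hence finite, so $\Phi|_{\Pi}$ is meromorphic. Suppose that it were holomorphic at $0$. Then $u|_{\Pi}$ would differ, on a punctured ball, from a smooth potential of $(\Phi|_{\Pi})^{*}\omega_{i}$ by a pluriharmonic function. Such a function extends across $0$. A plurisubharmonic function is determined by its values almost everywhere, so $u(0)$ would be finite. Thus $0$ is a point of indeterminacy of $\Phi|_{\Pi}$.

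\emph{Step 4: the curve.} Resolve $\Phi|_{\Pi}$ by finitely many blow-ups of points, $\sigma':Y'\to\Pi$. The holomorphic map $\Psi'=\Phi\circ\sigma'$ is nonconstant on some exceptional curve $\Sigma\cong\mathbb{CP}^{1}$ over $0$. Let $\ell$ be a linear function of norm one on the plane. The divisor of $\ell\circ\sigma'$ is effective and contains $\Sigma$. Fix a smooth function $\chi\geq0$ on $\Pi$ which is $1$ for $|w|\leq3$ and $0$ for $|w|\geq8$. Normalize $dd^{c}$ so that $dd^{c}\log|\ell|=[\ell=0]$. The Poincar\'e-Lelong formula on $Y'$ gives
\[
\int_{\Sigma}\Psi'^{*}\omega_{i}\leq\int_{\operatorname{div}(\ell\circ\sigma')}(\chi\circ\sigma')\,\Psi'^{*}\omega_{i}=\int_{\Pi}\log|\ell|\;dd^{c}\chi\wedge\Phi^{*}\omega_{i}.
\]
The last integrand is supported in $V$, where $\Phi^{*}\omega_{i}\leq2\omega_{\C^{n}}$. So $\Psi'(\Sigma)$ is a rational curve of area at most $C(n)$.
\end{proof}

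\section{Proof of Theorem \ref{C}}

Put $m=2n$. Let $(M_{i},g_{i}(t))$, $t\in(-2,0]$, be compact Ricci flows of real dimension $m$. Let $\nu_{i,t}$ be the conjugate heat kernel measures based at points $(x_{i},0)$. Assume that the Nash entropies at these points are uniformly bounded below, and that
\begin{equation}\label{static}
R(g_{i})\geq-o(1)\ \text{ on }M_{i}\times(-2,0],\qquad R(g_{i})(x_{i},0)\to0.
\end{equation}
Since $\frac{d}{dt}\int R\,d\nu_{i,t}=2\int|Ric|^{2}d\nu_{i,t}$, both $\int R\,d\nu_{i,t}$ and $\int_{-2}^{0}\int|Ric|^{2}d\nu_{i,t}\,dt$ tend to zero. So the following case of Bamler's theory applies.

\begin{theorem}[{\cite[Theorems 2.3--2.5, 2.11, 2.16]{Ba4}, \cite[Theorem 9.31]{Ba3}}]\label{bamler}
A subsequence $\mathbb{F}$-converges to a static flow on a complete, locally compact length space $X=\cR\sqcup S$, with the following properties.
\begin{itemize}
\item[(1)] $(\cR,g_{\infty})$ is a connected Ricci-flat manifold with completion $X$. The set $S$ has Minkowski codimension at least four. In particular, if $\rho=d(\cdot,S)$, then $\rho^{-2}$ is integrable on bounded subsets of $\cR$.
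\item[(2)] There are embeddings $\psi_{i}$ of an exhaustion of $\cR$ into $M_{i}$ such that $\psi_{i}^{*}g_{i}(t)\to g_{\infty}$ in $C^{\infty}_{loc}(\cR\times(-2,0))$. For each $t\in(-2,0)$, $\psi_{i}^{*}\nu_{i,t}$ converges locally smoothly to a probability measure on $\cR$.
\item[(3)] Bounded solutions of the heat equation on $\cR$ are restrictions of the heat flows of the limit with the same initial data. A point whose Nash entropy tends to zero at small scales lies in $\cR$.
\end{itemize}
\end{theorem}

The embeddings can be taken independent of $t$ because the time vector fields converge. We set $\rho=\infty$ if $S$ is empty. The next lemma identifies $X$ when $\cR$ is flat.

\begin{lemma}\label{flat}
If $g_{\infty}$ is flat, then $X=\R^{m}/\Gamma$ for a discrete group $\Gamma$ of isometries, and $S$ is the set of points with nontrivial isotropy.
\end{lemma}

\begin{proof}
For an orthonormal frame $u$ of $\cR$, let $e_{u}:D_{u}\to\cR$ be the exponential map in this frame. Its maximal domain $D_{u}\subset\R^{m}$ is open and star-shaped, and $e_{u}$ is a local isometry. Put $f_{u}=(\rho\circ e_{u})^{-2}$ on $D_{u}$, and $f_{u}=0$ elsewhere.

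For fixed $v\in\R^{m}$, parallel transport of $u$ along $t\mapsto e_{u}(tv)$, $0\leq t\leq1$, is an injective and measure preserving map of the frame bundle where it is defined. By Theorem \ref{bamler}(1), the integral of $f_{u}(v)$ over the frames $u$ based in a bounded set is therefore locally bounded in $v$. By Fubini's theorem we can fix $u$ such that $f_{u}\in L^{1}_{loc}(\R^{m})$, and such that $f_{u}$ is integrable over the solid triangle $\Delta$ with vertices $0,v,v'$ for almost every pair $(v,v')$.

Every such nondegenerate triangle lies in $D_{u}$. Otherwise there is a first $\lambda\in(0,1]$ for which $\lambda\Delta$ contains a point $v_{0}\notin D_{u}$. Then $\rho(e_{u}(tv_{0}))\to0$ as $t\uparrow1$. The map $e_{u}$ is $1$-Lipschitz on the convex set $\bigcup_{\lambda'<\lambda}\lambda'\Delta$, so $f_{u}(\xi)\geq|\xi-v_{0}|^{-2}$ there. This is not integrable in dimension two.

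It follows that $D_{u}$ has full measure, and that $e_{u}$ extends to a $1$-Lipschitz map $\pi:\R^{m}\to X$. Let $Z=\pi^{-1}(S)$ and $W=\R^{m}\setminus Z$. Since $\rho\circ\pi\leq d(\cdot,Z)$, the function $d(\cdot,Z)^{-2}$ is locally integrable. So the $s$-neighbourhood of $Z$ locally has volume $o(s^{2})$, and $\mathcal{H}^{m-2}(Z)=0$. Consequently every piecewise linear path or disc can be moved off $Z$ by an arbitrarily small translation. Thus $W$ is connected and simply connected, and its length metric is the Euclidean one.

A small ball in $W$ is mapped by $\pi$ into a Euclidean ball in $\cR$, and almost every segment in it is mapped to a geodesic of the same length. Hence $\pi:W\to\cR$ is a local isometry. Every path of finite length in $\cR$ lifts from any given initial lift. Indeed, a partial lift has a limit in $\R^{m}$, and this limit lies in $W$ by the continuity of $\pi$. So $W$ is the universal cover of $\cR$. The deck transformations extend to a discrete group $\Gamma$ of isometries of $\R^{m}$. Taking completions gives $X=\R^{m}/\Gamma$, and $\Gamma$ acts freely on $W$.

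It remains to show that points with trivial isotropy lie in $\cR$. Apply Theorem \ref{bamler}(3) to bounded solutions of the heat equation on the orbifold $\R^{m}/\Gamma$. This shows that the heat kernels of the limit flow are those of the orbifold, first for base points in $\cR$ and then everywhere by continuity. At a point with trivial isotropy their Nash entropy tends to zero at small scales. So such a point lies in $\cR$.
\end{proof}

The next proposition says that near a point of small curvature radius, either the curvature is visible at that scale, or the curvature radius is much smaller on a large set.

\begin{proposition}\label{key}
For all $p,L>0$ there is $\delta=\delta(n,p,A,L)\in(0,\frac1{10})$ such that, if $r(x)=r(x,t)\leq\delta\sqrt t$, then at time $t$
\begin{equation}\label{alt}
1\leq\frac{r(x)^{2p-m}}{\delta}\int_{B(x,r(x)/2)}|Rm|^{p}dv+\frac{r(x)^{4-m}}{L}\int_{B(x,3r(x))}r^{-4}dv.
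\end{equation}
\end{proposition}

\begin{proof}
Suppose that there are counterexamples with $\delta_{i}\to0$. Shift time and rescale so that they are points $(x_{i},0)$ of flows $(M_{i},J_{i},g_{i}(t))$, $t\in[-\delta_{i}^{-2},0]$, with $r_{i}(x_{i})=1$. Here $r_{i}$ and all balls refer to time $0$. Then
\begin{equation}\label{contra}
\int_{B(x_{i},1/2)}|Rm|^{p}dv\to0,\qquad\int_{B(x_{i},3)}r_{i}^{-4}dv\leq L.
\end{equation}
By (P5), every rational curve has $g_{i}(-1)$-area at least $1/A$.

\emph{Step 1: the limit is a flat orbifold.} By (P4) the curvature is uniformly bounded on $B(x_{i},3/4)\times[-\tau,0]$ for a fixed $\tau\in(0,1)$. Shi's estimates, (P2) and (\ref{contra}) show that $|Rm(g_{i}(0))|\to0$ uniformly on $B(x_{i},2/5)$. Together with (P1) this gives (\ref{static}), so Theorem \ref{bamler} applies.

The convergence on $\cR$ is smooth up to $t=0$. To see this near a given point of $\cR$, apply (P4) forward from a fixed negative time close to $0$. This bounds the curvature up to time $0$, and Shi's estimates bound its derivatives. The limit at time $0$ is $g_{\infty}$ by continuity.

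Perelman's reduced distance from $(x_{i},0)$ is bounded on $B(x_{i},1/4)\times\{-\tau\}$. His lower bound for the heat kernel \cite[Corollary 9.5]{Pe} and (P2) give $\nu_{i,-\tau}(B(x_{i},1/4))\geq c>0$. Choose a compact set $K\subset\cR$ whose limit measure at time $-\tau$ exceeds $1-c$. Then $\psi_{i}(K)$ meets $B(x_{i},1/4)$ for large $i$. After passing to a subsequence, we find $y\in K$ with
\[
\limsup_{i\to\infty}d_{g_{i}(0)}(\psi_{i}(y),x_{i})\leq\tfrac14.
\]
So $g_{\infty}$ is flat near $y$. A Ricci-flat metric is real analytic, so $\cR$ is flat. By Lemma \ref{flat}, $X=\R^{m}/\Gamma$. A subsequence of $\psi_{i}^{*}J_{i}$ converges smoothly to a parallel orthogonal complex structure on $\cR$. Hence $X=\C^{n}/\Gamma$, where $\Gamma$ acts by holomorphic isometries.

\emph{Step 2: the curvature radius converges to $\rho$.} A subsequence of $r_{i}\circ\psi_{i}$ converges locally uniformly on $\cR$. The limit $r_{\infty}$ extends to a $1$-Lipschitz function on $X$, and $r_{\infty}(y)\leq\frac54$. A closed ball about $z\in\cR$ of radius less than $\rho(z)$ is a compact subset of the flat manifold $\cR$. So smooth convergence gives $r_{\infty}\geq\rho$. In particular there is $q\in S$ with $d(y,q)\leq\frac54$.

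Near any point $q'\in S$ there are arbitrarily short loops in $\cR$ whose holonomy is conjugate to a fixed nontrivial element of the isotropy group. If $r_{\infty}(q')>0$, then by (P2) their images under $\psi_{i}$ would lie, for large $i$, in balls of a fixed size with bounded curvature and with injectivity radius bounded below. In such balls short loops have holonomy close to the identity, which is a contradiction. Thus $r_{\infty}=0$ on $S$, and so $r_{\infty}=\rho$.

\emph{Step 3: the size of $S$.} The preimage of $S$ in $\C^{n}$ is the locally finite union of the complex affine subspaces fixed by the nontrivial elements of $\Gamma$. Among those through a lift of $q$, choose a maximal one $H$, of complex codimension $k$. Near a generic point of $H$ the union coincides with $H$. The isotropy group $G$ of such a point is nontrivial, fixes $H$ pointwise, and acts freely on the nonzero normal vectors. If $k\geq3$, then Theorem \ref{curves}, applied to $g_{i}(-1)$, gives rational curves of area tending to zero. This contradicts the lower bound $1/A$.

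So $H$ has real codimension at most four, and
\[
\int_{B(q,1)\cap\cR}\rho^{-4}dv=\infty.
\]
Every compact subset of $B(q,1)\cap\cR$ is mapped by $\psi_{i}$ into $B(x_{i},3)$ for large $i$. By Step 2, $\int_{B(x_{i},3)}r_{i}^{-4}dv\to\infty$, which contradicts (\ref{contra}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix $t$ and a ball $B(x_{0},s)$ with $s\leq\sqrt t$. Let $L$ be a constant to be chosen, and let $\delta$ be given by Proposition \ref{key}. Put
\[
\eta=\max\{s-d(x_{0},\cdot),0\},\qquad\Omega=\{r<\delta\eta\},\qquad Q=\int_{M}(\eta/r)^{2p}dv.
\]
The integral $Q$ is finite because $M$ is compact. The complement of $\Omega$ contributes at most $\delta^{-2p}\Vol B(x_{0},s)$ to it.

For $x\in\Omega$ the inequality (\ref{alt}) holds, and $\eta(x)\leq2\eta(y)$ for all $y\in B(x,3r(x))$. Multiply (\ref{alt}) by $(\eta/r)^{2p}(x)$, integrate over $\Omega$, and change the order of integration. This gives
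\[
\int_{\Omega}(\eta/r)^{2p}dv\leq\frac{4^{p}}{\delta}\int_{M}\eta^{2p}|Rm|^{p}I_{1}\,dv+\frac{4^{p}}{L}\int_{M}\eta^{2p}r^{-4}I_{2}\,dv,
\]
where
\begin{align*}
I_{1}(y)&=\int_{\{x\in\Omega:\,d(x,y)<r(x)/2\}}r(x)^{-m}dv(x),\\
I_{2}(y)&=\int_{\{x\in\Omega:\,d(x,y)<3r(x)\}}r(x)^{4-2p-m}dv(x).
\end{align*}
In $I_{1}$ we have $\frac23r(y)<r(x)<2r(y)$ and $x\in B(y,r(y))$. So $I_{1}\leq C$ by (P3).

In $I_{2}$ we have $r(x)>r(y)/4$. Put $s_{j}=2^{j}r(y)/4$ for $j\geq0$. The points of the domain with $s_{j}\leq r(x)<2s_{j}$ lie in $B(y,6s_{j})$, and $6s_{j}\leq\sqrt t$ if there are any. By (P3), and because $p>2$,
\[
I_{2}(y)\leq C\sum_{j\geq0}s_{j}^{4-2p}\leq C'r(y)^{4-2p}.
\]
We conclude that
\[
Q\leq\delta^{-2p}\Vol B(x_{0},s)+\frac{C_{1}}{\delta}\int_{M}\eta^{2p}|Rm|^{p}dv+\frac{C_{1}}{L}Q,
\]
where $C_{1}=C_{1}(n,p,A)$ is independent of $L$. Take $L=2C_{1}$ and absorb the last term. Since $\eta\leq s$ everywhere and $\eta\geq s/2$ on $B(x_{0},s/2)$, we obtain (\ref{main}).
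\end{proof}

\section{Remarks on K\"ahler surfaces and on sharpness}

The exponent $p=2$ cannot be included in Theorem \ref{C}. Take Ricci-flat metrics on the K3 manifold converging to a Kummer orbifold $T^{4}/\{\pm1\}$. For each metric, a generic complex structure in its twistor family has no curves. The products with a fixed flat complex torus of dimension $n-2$ are static solutions of (\ref{flow}) without rational curves. Their Sobolev constants are uniformly bounded, so they satisfy (\ref{data}) with $T=1$ and a fixed $A$. The integrals $\int|Rm|^{2}dv$ are bounded by the Gauss-Bonnet-Chern formula. On the other hand $\int r^{-4}dv\to\infty$ near the singular set by Fatou's lemma, since this set has real codimension four. So (\ref{main}) fails for $p=2$ with a constant depending only on $n$ and $A$.

For a single flow on a surface, the exponent $2$ is recovered from the Type I theorem.

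\begin{proposition}\label{surf}
If a solution of (\ref{flow}) is of Type I, then (\ref{main}) holds for every $p>0$, with a constant depending on $p$ and on the flow. Consequently Theorems \ref{A} and \ref{B} hold for $n=2$.
\end{proposition}

\begin{proof}
We claim that (\ref{alt}) holds for this flow without its last term. Otherwise we obtain a sequence as in the proof of Proposition \ref{key}. Steps 1 and 2 use only the first condition in (\ref{contra}), so the limit is a flat orbifold with $S\neq\emptyset$. By the Type I bound and (P2), the metrics $g_{i}(-1)$ have uniformly bounded curvature and injectivity radius bounded below on all of $M$. The holonomy argument of Step 2, applied at time $-1$, gives $S=\emptyset$. This proves the claim.

The proof of Theorem \ref{C} now applies without the term $I_{2}$, which was the only place where $p>2$ was used. Every finite time singularity on a compact K\"ahler surface is of Type I (see \cite{CCHZ}, and also \cite{CHM,XZ}). So (\ref{main}) holds for $p=n=2$, and the proofs of Theorems \ref{A} and \ref{B} in $\S$2 apply unchanged.
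\end{proof}

Finally we show that the rates in Theorems \ref{A} and \ref{B} are attained.

\begin{proposition}\label{sharp}
Let $M$ be $\mathbb{CP}^{n}$ blown up at one point, $n\geq2$. Let $g(t)$ be a $U(n)$-invariant solution of (\ref{flow}) whose volume stays bounded below up to the maximal time $T$. Then, for $t$ near $T$,
\[
E(t)\leq C\log\frac1{T-t},\qquad\diam_{g(t)}M\geq c,\qquad\max_{M}|Rm|\geq ce^{cE(t)}.
\]
\end{proposition}

\begin{proof}
The flow contracts the exceptional divisor $\Sigma$, which has diameter $O(\sqrt{T-t})$, and it converges smoothly away from $\Sigma$ \cite{SW}. It is of Type I \cite{So}. For $o\in\Sigma$, every limit of $(M,(T-t)^{-1}g(t),o)$ is the soliton of Feldman, Ilmanen and Knopf, based on its exceptional divisor \cite{GS}. The curvature of this soliton tends to zero at infinity \cite{FIK}. By (P4) we can therefore choose a large $L$, and then $t_{0}<T$, such that
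\begin{equation}\label{ann}
d_{g(t')}(o,y)=L\sqrt{T-t'}\quad\Longrightarrow\quad|Rm|(y,t)\leq(T-t')^{-1}
\end{equation}
whenever $t_{0}\leq t'\leq t<T$. We may assume that $N=B_{g(t_{0})}(o,L\sqrt{T-t_{0}})$ contains $\Sigma$. Then $M\setminus N$ makes a bounded contribution to $E(t)$.

Fix $t>t_{0}$ and $y\in N$. If $d_{g(t)}(o,y)\leq L\sqrt{T-t}$, put $t'=t$. Otherwise, by continuity, choose $t'\in(t_{0},t)$ for which the equality in (\ref{ann}) holds. In both cases
\[
d_{g(t')}(o,y)\leq L\sqrt{T-t'},\qquad|Rm|(y,t)\leq C(T-t')^{-1}.
\]
Let $t_{j}=T-2^{-j}(T-t_{0})$, and choose $j$ with $t'\in[t_{j},t_{j+1})$. By the Type I bound, $g(t')$ and $g(t_{j})$ are uniformly equivalent. So $y$ belongs to $N_{j}=B_{g(t_{j})}(o,C2^{-j/2})$, and $|Rm|(y,t)\leq C2^{j}$. By (P3) and the lower bound for the scalar curvature, $\Vol_{g(t)}N_{j}\leq C2^{-jn}$. Thus each $j$ with $t_{j}\leq t$ contributes at most $C$ to $E(t)$, which proves the first inequality. The second follows from (\ref{diam}). The third follows from the first and from $\max_{M}|Rm|\geq c/(T-t)$.
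\end{proof}

\end{document}
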